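\documentclass[10pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{paralist}
\usepackage[text={6.5in,9.25in},centering]{geometry}
\usepackage[sort, numbers, compress]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lA}{\mathsf{A}}
\newcommand{\lB}{\mathsf{B}}
\newcommand{\lC}{\mathsf{C}}
\newcommand{\lD}{\mathsf{D}}
\def\Re{\mathop\mathrm{Re}\nolimits}
\def\Im{\mathop\mathrm{Im}\nolimits}

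\begin{document}

\title{Snaking of localized oscillations in spring-coupled chains of bistable oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chains of self-excited oscillators that are joined by weak springs support localized periodic vibrations. Harmonic-balance calculations have placed these vibrations on a stack of disconnected isolas. We prove that they snake instead. For weak damping and weak springs, the full second-order equations on the infinite chain have an unbounded connected branch of localized periodic orbits that crosses the bistability region infinitely often. The isolas do exist in the harmonic-balance model, but they are linked to each other. An arbitrarily small frequency mismatch, such as the one generated by higher harmonics, destroys them and reconnects the pieces into two intertwined snakes.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

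\section{Introduction}

Many oscillators in mechanics, optics, and biology are bistable: they can remain at rest or vibrate with a fixed amplitude, and an unstable vibration separates the two states. In a weakly coupled chain of such units, a block of adjacent nodes can vibrate with a common period while the rest of the chain stays almost still. Following Bergland, Bramburger, and Sandstede \cite{BBS}, we call these solutions localized synchrony patterns. As a parameter varies, patterns of different widths may lie on separate closed curves, called isolas. They may also lie on one snaking branch, which winds back and forth across the bistability region and gains nodes as it goes.

We are concerned with the system that motivated \cite{BBS}. Papangelo et al.\ \cite{Papangelo} studied a ring of masses with nonlinear dampers that are joined by linear springs. After rescaling, their model reads
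\begin{equation}\label{e:mech}
\ddot x_n+x_n+\delta\bigl(2\mu\dot x_n-F(\dot x_n)\bigr)=2\delta\eps\,(x_{n+1}-2x_n+x_{n-1})
\end{equation}
with $F(v)=\frac{16}{3}v^3-\frac{16}{5}v^5$. Here $\delta$ measures the damping, $2\delta\eps$ is the spring constant, and $\mu$ is the bifurcation parameter. Keeping only the first harmonic of $x_n$ gives, to leading order, the Ginzburg--Landau chain
\begin{equation}\label{e:gl}
\dot Z_n=\bigl(m(|Z_n|)-\mu+\rmi\omega\bigr)Z_n+\eps c\,(Z_{n+1}-2Z_n+Z_{n-1})
\end{equation}
with $m(r)=2r^2-r^4$, constant $\omega$, and conservative coupling $c=\rmi$. The harmonic-balance computations in \cite{Papangelo} produced many isolated branches.

It was proved in \cite{BBS} that finite Ginzburg--Landau chains snake for dissipative coupling $c=1$, provided $\omega$ depends on the amplitude only at order $\eps^2$. For $c=\rmi$, a formal calculation there led to a stack of disconnected isolas \cite[Statement~2.2]{BBS}, and its proof was left open. The authors also gave numerical evidence that the branches of the full system \eqref{e:mech} differ from this stack, without determining their structure.

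For stationary patterns, snaking is well understood; see \cite{Beck} for the geometric theory, \cite{TD,BS,RHB} for lattices, and \cite{BDL} for computer-assisted proofs. For time-periodic patterns, Roberts and Sandstede \cite{RS} derived snaking of contact defects from hypotheses on the underlying connecting orbits. We know of no earlier proof of snaking for the periodic orbits of a concrete oscillator chain without gauge symmetry.

This paper determines how the patterns are connected when the coupling is conservative. In informal terms, we prove the following.
\begin{compactenum}[(1)]
\item Conservative coupling leads to snaking. The snaking branch survives a general class of perturbations, the required smallness of $\eps$ does not depend on the length of the chain, and the branch is unbounded on the infinite chain.
\item The isolas of \cite{BBS} exist when $\omega$ is constant, but they all lie in one connected set of solutions. A generic small dependence of $\omega$ on the amplitude destroys them and leaves two intertwined snakes.
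\item The full mechanical chain \eqref{e:mech} snakes whenever $\eps$ and $\delta/\eps$ are small. In this regime, the isolas of its harmonic-balance approximation do not persist.
\end{compactenum}
Statement (1) concerns all widths at once, while (2) and the non-persistence in (3) concern any prescribed finite number of isolas.

The mechanism is as follows. For $c=\rmi$ and constant $\omega$, a pattern with complex amplitudes $z_n$ and frequency detuning $\Omega$ satisfies
\[
\Omega\,Q=0,\qquad Q:=\sum_n(-1)^n|z_n|^2 .
\]
The isolas have $\Omega=0$. The sum $Q$ changes sign twice on each of them, and near these points solutions with $\Omega\neq0$ lead to the neighboring isolas. There are two such passages between consecutive isolas. They carry the same Brouwer degree, so a perturbation cannot cancel them against each other. The main analytical difficulty is that the spatial recursion for the phases in the vibrating block is not hyperbolic, so that errors could accumulate across a wide pattern.

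The identity $\Omega Q=0$ reflects the symmetry $z_n\mapsto(-1)^n\bar z_n$, which is known in laser arrays as charge conjugation \cite{MCS}. That broken symmetries can reconnect snakes and isolas was observed for stationary patterns in \cite{YC,MS}. We also draw on the anti-continuum limit \cite{MA}, on the view of a phase-locked chain as a boundary-value problem \cite{KE}, and on the global continuation method of Leray, Schauder, and Rabinowitz \cite{Rabinowitz}.

We state the results in \S\ref{s:2}. The snaking theorem is proved in \S\ref{s:3}, and the isolas and the mechanical chain are treated in \S\ref{s:4}. Open questions are collected in \S\ref{s:5}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Results: Localized synchrony patterns under conservative coupling}\label{s:2}

We first formulate an algebraic lattice equation that covers both \eqref{e:gl} and \eqref{e:mech}. We then describe its snaking branches and its isolas, and finally return to the mechanical chain.

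\subsection{Model system}

For $c=\rmi$ and constant $\omega$, the solutions $Z_n=\rme^{\rmi\rho t}z_n$ of \eqref{e:gl} with $\rho=\omega+\eps(\Omega-2)$ correspond to the case $R=0$ of
\begin{equation}\label{e:E}
E_n:=\bigl(m(|z_n|)-\mu\bigr)z_n+\rmi\eps\,(z_{n+1}+z_{n-1}-\Omega z_n)+\eps R_n(z,\Omega,\mu)=0,\qquad n\in\Z .
\end{equation}
Our first hypothesis expresses bistability for $0<\mu<1$.

\begin{hyp}\label{h:1}
The function $m\colon\R\to\R$ is smooth and even, and there is an $\bar r>1$ such that the following hold:
\begin{compactenum}
\item[Hopf:] $m(0)=0$ and $m''(0)>0$.
\item[Fold:] $m(1)=1$ and $m''(1)<0$.
\item[Shape:] $m'>0$ on $(0,1)$, $m'<0$ on $(1,\bar r]$, and $m(\bar r)<0$.
\end{compactenum}
\end{hyp}

For $0\le\mu\le1$, let $r_-(\mu)\le1\le r_+(\mu)$ be the solutions of $m(r)=\mu$ in $[0,\bar r]$. The ratio $q:=r_-/r_+$ increases from $0$ to $1$, with $q'>0$ on $(0,1)$. Hence there is a unique $\mu_*\in(0,1)$ with
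\[
r_+(\mu_*)^2=2\,r_-(\mu_*)^2 .
\]
For $m(r)=2r^2-r^4$, we have $\mu_*=\frac89$.

The second hypothesis says that the perturbation is small and of short range. Let $\mathcal B$ be the closed ball of radius $\bar r$ in $\ell^\infty(\Z,\C)$.

\begin{hyp}\label{h:2}
The map $R\colon\mathcal B\times[-2,2]\times[0,2]\to\ell^\infty(\Z,\C)$ is continuous and commutes with the shift $n\mapsto n+1$, the reflection $n\mapsto-n$, and the rotations $z\mapsto\rme^{\rmi\alpha}z$. There is a $\kappa>0$ with
\[
|R_n(z,\Omega,\mu)-R_n(\tilde z,\Omega,\mu)|\le\kappa\sum_{j\in\Z}\eps^{|n-j|}|z_j-\tilde z_j|
\]
for all $n$ and all arguments.
\end{hyp}

Let $e_0$ be the unit sequence supported at $n=0$. We call
\[
w(r)=w(r,\Omega,\mu):=r^{-1}\Im R_0(re_0,\Omega,\mu),\qquad 0<r\le\bar r,
\]
the \textbf{frequency shift} of a single node. For instance, $R_n=\rmi w(|z_n|,\mu)z_n$ describes \eqref{e:gl} with an amplitude-dependent frequency $\omega+\eps w$.

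Fix $3\le N\le\infty$. A \textbf{pattern} is a solution $(z,\Omega,\mu)$ of \eqref{e:E} with $z_{-n}=z_n$ and $z_0>0$ that is $2N$-periodic in $n$ if $N<\infty$ and tends to zero as $|n|\to\infty$ if $N=\infty$. Thus we consider on-site solutions on a ring of $2N$ nodes or on the infinite chain. Patterns carry the supremum norm, and a \textbf{continuum} is a compact connected set.

\subsection{Snaking branches for conservative coupling}

For $k\ge1$, let $\Gamma_k$ be the closed curve of points $((r_n)_{n\ge0},\mu)$ with $0\le\mu\le1$, $r_n=r_+(\mu)$ for $n<k$, and $r_n=0$ for $n\ge k+2$, where $(r_k,r_{k+1})$ runs through the four legs
\[
\lA=(r_-,0),\qquad \lB=(r_+,0),\qquad \lC=(r_+,r_-),\qquad \lD=(r_-,r_-).
\]
These are the amplitudes along the $k$th formal isola of \cite{BBS}. Cutting $\lA$ and $\lC$ at $\mu_*$ divides $\Gamma_k$ into the two arcs
\begin{align*}
\Gamma_k^+&:\quad \lA(\mu_*)\to\lA(1)=\lB(1)\to\lB(0)=\lC(0)\to\lC(\mu_*),\\
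\Gamma_k^-&:\quad \lA(\mu_*)\to\lA(0)=\lD(0)\to\lD(1)=\lC(1)\to\lC(\mu_*).
\end{align*}
Leg $\lC$ of $\Gamma_k$ has the same amplitudes as leg $\lA$ of $\Gamma_{k+1}$. The corresponding isolas are nevertheless far apart, because the phase difference between nodes $k$ and $k+1$ is $\frac\pi2$ on the first and $-\frac\pi2$ on the second. We say that a pattern is $\eta$-close to a subset of $\Gamma_k$ if $((|z_n|)_{0\le n\le N},\mu)$ has supremum distance at most $\eta$ from it.

\begin{thm}[Snaking for conservative coupling]\label{t:1}
Assume Hypothesis~\ref{h:1}. For each $\eta>0$, there is an $\eps_*>0$ with the following property. Let $0<\eps\le\eps_*$, let $R$ satisfy Hypothesis~\ref{h:2} with $\kappa\le\eps_*$, and let $3\le N\le\infty$. Then \eqref{e:E} has a connected set $\cC=\bigcup_{1\le k\le N-2}\cC_k$ of patterns such that:
\begin{compactitem}
\item Each $\cC_k$ is compact, and $\cC_k$ meets $\cC_j$ if and only if $|k-j|\le1$.
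\item The patterns in $\cC_k$ are $\eta$-close to $\Gamma_k$ and satisfy $|z_n|\le\eta^{n-k-1}$ for $k+2\le n\le N$.
\item Each $\cC_k$ contains a continuum on which $\mu$ takes every value in $[\eta,1-\eta]$.
\end{compactitem}
\end{thm}

For $N=\infty$, the branch is therefore unbounded in $\ell^2$ and contains infinitely many exponentially localized patterns for each $\mu\in[\eta,1-\eta]$. No genericity is required of $R$, and $R=0$ is allowed.

\subsection{Isolas and their reconnection under frequency mismatch}

The next theorem describes the first $K$ turns of the branch in more detail.

\begin{thm}[Linked isolas and intertwined snakes]\label{t:2}
Assume Hypothesis~\ref{h:1}, and fix $K\ge1$ and small numbers $\eta,\sigma>0$. After decreasing $\eps_*$ in Theorem~\ref{t:1}, the following hold for $K+2\le N\le\infty$ and $1\le k\le K$.
\begin{compactenum}[(i)]
\item Let $R=0$. Then $\cC_k$ contains a smooth closed curve of patterns with $\Omega=0$ that follows the legs $\lA,\lB,\lC,\lD$ of $\Gamma_k$ in this order. These isolas are connected to each other within $\cC$. Every pattern in $\cC_k$ with $\Omega\neq0$ has $|\mu-\mu_*|\le\eta$.
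\item Assume instead that
\begin{equation}\label{e:mis}
|w(r_+(\mu),\Omega,\mu)-w(r_-(\mu),\Omega,\mu)|\ge\sigma\kappa\qquad\text{for }|\mu-\mu_*|\le\sigma,\ |\Omega|\le2 .
\end{equation}
Then the isolas do not persist: no continuum of patterns that are $\eps_*$-close to leg $\lA$ of $\Gamma_k$ joins $\mu=\mu_*-\eta$ to $\mu=\mu_*+\eta$. There are two disjoint continua that have the three properties in Theorem~\ref{t:1} for $1\le k\le K$. One is $\eta$-close to the sequence of arcs $\Gamma_1^+,\Gamma_2^-,\Gamma_3^+,\dots$, and the other to $\Gamma_1^-,\Gamma_2^+,\Gamma_3^-,\dots$.
\end{compactenum}
\end{thm}

Statement~2.2 of \cite{BBS} predicts isolas for all frequencies of the form $\omega_0(\mu)+\eps^2\omega_2(r,\mu,\eps)$, which corresponds to $R_n=\rmi\eps\omega_2z_n$ and $\kappa=\cO(\eps)$. In our setting, part~(i) proves that these isolas exist when $\omega_2=0$. Part~(ii) shows that the prediction fails as soon as $\omega_2(\cdot,\mu_*,0)$ takes different values at $r_+(\mu_*)$ and $r_-(\mu_*)$.

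\subsection{Application to the chain of mechanical oscillators}

Let $F$ be any smooth function with $F(0)=0$, and define
\[
F_j(r):=\frac1\pi\int_0^{2\pi}F(r\cos\tau)\cos j\tau\,\rmd\tau,\qquad
m(r):=\frac{F_1(r)}{2r},\qquad
\Sigma(r):=\frac1{r^2}\sum_{j\ge2}\frac{j^2F_j(r)^2}{j^2-1}.
\]

\begin{thm}[Snaking in the full mechanical chain]\label{t:3}
Assume that this function $m$ satisfies Hypothesis~\ref{h:1}. There is a $C_0>0$ such that, for $0<\eps\le1/C_0$ and $0<\delta\le\eps/C_0$, there is a map $R$ satisfying Hypothesis~\ref{h:2} with $\kappa=C_0\delta/\eps$ for which each pattern yields a periodic solution
\begin{equation}\label{e:sol}
x_n(t)=\Re(z_n\rme^{-\rmi\rho t})+h_n(\rho t),\qquad \rho^2=1+2\delta\eps(2-\Omega),\qquad
\|h_n\|_{H^2}\le C_0\delta\sum_j\eps^{|n-j|}|z_j|
\end{equation}
of \eqref{e:mech}. Here $h_n$ is $2\pi$-periodic, has no first harmonic, and depends continuously on the pattern. Conversely, every periodic solution of this form with $z\in\mathcal B$ and $|\Omega|\le2$ solves \eqref{e:E}. In particular:
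\begin{compactenum}[(i)]
\item If $\eps$ and $\delta/\eps$ are sufficiently small, then \eqref{e:mech} has the snaking branch of Theorem~\ref{t:1} on the infinite chain and on every ring of $2N\ge6$ nodes.
\item If also $\Sigma(r_+(\mu_*))\neq\Sigma(r_-(\mu_*))$, then \eqref{e:mis} holds for some $\sigma>0$ that is independent of $(\eps,\delta)$, and Theorem~\ref{t:2}(ii) applies.
\end{compactenum}
\end{thm}

Every damping law $c_1v-c_3v^3+c_5v^5$ with $c_3,c_5>0$ can be rescaled to $F(v)=\frac{16}3v^3-\frac{16}5v^5$, with $\delta=9c_3^2/(80c_5)$. For this $F$, we have $m(r)=2r^2-r^4$, $F_3=\frac43r^3-r^5$, and $F_5=-\frac15r^5$, so that
\[
\Sigma(r)=\tfrac98\,r^4\bigl(r^2-\tfrac43\bigr)^2+\tfrac1{24}\,r^8 .
\]
At $r_+(\mu_*)^2=\frac43$ and $r_-(\mu_*)^2=\frac23$, its values are $\frac{32}{243}$ and $\frac{56}{243}$. Both conclusions of Theorem~\ref{t:3} therefore hold for the model of \cite{Papangelo}, for all spring constants between a large multiple of $\delta^2$ and a small multiple of $\delta$.

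%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Snaking: proof of Theorem~\ref{t:1}}\label{s:3}

In \S\ref{s:3.1}, we define sets $\cZ_k$ of patterns by inequalities. In \S\ref{s:3.2}--\ref{s:3.5}, we show that solutions can leave $\cZ_k$ only through two faces, which it shares with $\cZ_{k-1}$ and $\cZ_{k+1}$. The degree argument in \S\ref{s:3.6} then forces a branch through all of these sets.

\subsection{Preparations}\label{s:3.1}

The letter $C$ denotes positive constants that depend only on $m$. The symbol $o(1)$ denotes quantities that tend to zero as $\eps_*\to0$, uniformly in $k$, $N$, $R$, and the pattern. We always take $\eps_*$ sufficiently small. Set
\[
r_n:=|z_n|,\quad p_n:=r_n^2,\quad \lambda_n:=m(r_n)-\mu,\quad J_n+\rmi I_n:=\bar z_nz_{n+1},\quad V_n+\rmi W_n:=\bar z_nR_n .
\]
The real and imaginary parts of $\bar z_nE_n=0$ are
\begin{align}
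\lambda_np_n&=\eps\,(I_n-I_{n-1}-V_n),\label{e:amp}\\
J_n+J_{n-1}&=\Omega p_n-W_n.\label{e:ph}
\end{align}
We also have $I_n^2+J_n^2=p_np_{n+1}$, $I_{-1}=-I_0$, and $J_{-1}=J_0$. Thus $\eps I_n$ is the energy flux from node $n$ to node $n+1$.

Rotation invariance gives $R(0,\Omega,\mu)=0$. Hypothesis~\ref{h:2} and \eqref{e:E} therefore imply
\begin{equation}\label{e:basic}
|R_n|\le\kappa\,(r_n+\eps r_{n-1}+\eps r_{n+1}+C\eps^2),\qquad
W_n=p_nw(r_n)+\cO(\kappa\eps r_n),\qquad
|\lambda_n|r_n\le C\eps .
\end{equation}
Moreover, $|w|\le\kappa$, and $r\mapsto r^2w(r)$ has Lipschitz constant at most $C\kappa$. Choose $M$ so that $|m(r)|$ and $|rm'(r)|$ are at most $Mr^2$ on $[0,\bar r]$, and put $\nu:=\min\{\frac1{20},\frac1{8M}\}$. Note also that $m(r)\ge r^2/C$ on $[0,1]$.

\begin{defn}
For $1\le k\le N-2$, let $\cZ_k$ be the set of patterns that satisfy:
\begin{compactenum}[(Z1)]
\item $r_n\ge1$ and $|J_n-\frac12\Omega p_0|\le\nu$ for $0\le n<k$;
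\item $p_k\ge\nu\mu$, $r_{k+1}\le1$, and $p_n\le\nu\mu$ for $k+2\le n\le N$;
\item $I_n\le0$ for $0\le n<k$, and $I_k\ge0$;
\item $|\Omega|\le\frac32$, $\eps^{9/10}\le\mu\le2$, and $r_n\le\bar r$ for all $n$.
\end{compactenum}
\end{defn}

We call the nodes $0\le n<k$ the \textbf{core}, the nodes $k$ and $k+1$ the \textbf{interface}, and the remaining nodes the \textbf{far field}. Condition (Z3) says that energy flows away from node $k$ in both directions. The following a priori estimate is the heart of the proof.

\begin{prop}\label{p:apriori}
Every pattern in $\cZ_k$ is $o(1)$-close to $\Gamma_k$. It satisfies all inequalities in (Z1)--(Z4) strictly, except possibly $I_{k-1}\le0$ and $I_k\ge0$. If $I_{k-1}=0$, then it is $o(1)$-close to $\lA(\mu_*)$, and if $I_k=0$, then it is $o(1)$-close to $\lC(\mu_*)$. In these two cases, $|\Omega|=\sqrt2+o(1)$.
\end{prop}

\subsection{Analysis of the far field and the interface}\label{s:3.2}

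\begin{lem}\label{l:tail}
Consider a solution of \eqref{e:E} that is even in $n$, and $2N$-periodic if $N<\infty$. If $\mu\ge\eps^{9/10}$ and $p_n\le\nu\mu$ for $k+2\le n\le N$, then
\[
r_{k+1+j}\le(C\eps/\mu)^j\,t\quad\text{for }1\le j\le N-k-1,\qquad\text{where }t:=r_{k+1}+\eps r_k+\eps^2 .
\]
\end{lem}

\begin{proof}
Let $\theta:=\eps/\mu$, so that $\eps/2\le\theta\le\eps^{1/10}$. In the far field, $\lambda_n\le-\frac78\mu$, and hence $r_n\le\frac87\theta(r_{n-1}+r_{n+1}+|R_n|)$. Put $s_j:=\sup\{r_n\colon k+1+j\le n\le N\}$ for $j\ge1$, and $s_0:=\max\{t,s_1\}$.

Let $k+1+j\le n\le N$. A node at distance $d\le j$ from $n$ has amplitude at most $s_{j-d}$, and all nodes at distance greater than $j$ together contribute at most $C\eps^js_0$ to $|R_n|$. Therefore
\[
s_j\le C\theta\Bigl(s_{j-1}+\sum_{d=1}^j\eps^ds_{j-d}\Bigr).
\]
The case $j=1$ gives $s_0=t$. Since $\eps\le2\theta$, induction gives $s_j\le(C'\theta)^jt$ with $C':=\max\{2C,4\}$.
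\end{proof}

In particular, $\cZ_k$ is compact, also when $N=\infty$. Until the end of \S\ref{s:3.5}, we consider a pattern in $\cZ_k$.

\paragraph{Node $k$.}
Since $r_k\ge\sqrt{\nu\mu}\gg\eps$, we have $|R_k|\le2\kappa r_k$. By \eqref{e:amp} and (Z3),
\begin{equation}\label{e:k}
\lambda_k\ge-2\kappa\eps,\qquad\text{so that}\qquad m(r_k)\ge\frac\mu2\quad\text{and}\quad p_k\ge\frac{\mu}{2M}>\nu\mu .
\end{equation}

\paragraph{Node $k+1$.}
We have $t\le r_{k+1}+2\eps r_k$. Lemma~\ref{l:tail} and \eqref{e:basic} give $r_{k+2}+|R_{k+1}|=o(t)$. The equation $E_{k+1}=0$ then shows that $\eps r_k\le Cr_{k+1}$. Hence $r_{k+1}>0$ and $t\le Cr_{k+1}$, so that $I_{k+1}$, $J_{k+1}$, $V_{k+1}$, and $W_{k+1}$ are all $o(p_{k+1})$. Equations \eqref{e:amp} and \eqref{e:ph} at $n=k+1$ become
\begin{equation}\label{e:k1}
\lambda_{k+1}=-\eps I_k/p_{k+1}+o(\eps)\le o(\eps),\qquad J_k=(\Omega+o(1))\,p_{k+1}.
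\end{equation}
As $r_{k+1}\le1$, the first relation gives $p_{k+1}\le C\mu\le Cp_k$. By Lemma~\ref{l:tail}, it follows that $p_n=o(\mu)$ throughout the far field. Equation \eqref{e:ph} at $n=k$ now gives
\begin{equation}\label{e:Jk}
J_{k-1}=\Omega\,(p_k-p_{k+1})+o(p_k).
\end{equation}

\paragraph{Closeness to $\Gamma_k$.}
We use the bound $|\lambda_n|r_n\le C\eps$ and set $r_\pm(\mu):=1$ for $\mu>1$. In the core, $|\lambda_n|\le C\eps$. Hence $\mu\le1+C\eps$ and $r_n=r_+(\mu)+o(1)<\bar r$. Next, $\lambda_k=o(1)$, so that $r_k=r_\pm(\mu)+o(1)<\bar r$. Finally, either $r_{k+1}\le\sqrt\eps$, or $\lambda_{k+1}=o(1)$ and $r_{k+1}=r_-(\mu)+o(1)$.

The pattern is therefore $o(1)$-close to one of the four legs, which we call its \textbf{type}. If two types fit, either may be used. The quantity $S:=\frac12p_0-p_k+p_{k+1}$ satisfies, up to $o(1)$,
\begin{equation}\label{e:S}
\frac{2S}{p_0}=1-2q^2,\quad -1,\quad 2q^2-1,\quad 1\qquad\text{for the types }\lA,\ \lB,\ \lC,\ \lD .
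\end{equation}
We measure the alternating part of the phases in the core by
\[
a_n:=(-1)^n\bigl(J_n-\tfrac12\Omega p_0\bigr),\qquad 0\le n<k .
\]
Equations \eqref{e:ph} and \eqref{e:Jk} give
\begin{equation}\label{e:a}
a_0=o(1),\qquad a_n-a_{n-1}=o(1)\quad(1\le n<k),\qquad |a_{k-1}|=|\Omega S|+o(1).
\end{equation}
By (Z1) and (Z4), we have $|J_n|\le\frac45p_0$ in the core. Hence
\begin{equation}\label{e:I}
I_n=-\sqrt{p_np_{n+1}-J_n^2}\le-\tfrac12\qquad\text{for }0\le n\le k-2 .
\end{equation}

\subsection{Analysis near the fold bifurcation at $\mu=1$}\label{s:3.3}

Node $k$ loses energy to both of its neighbors, and so it is the only node that can pass through the fold.

\begin{lem}\label{l:fold}
We have $r_n\ge1+\sqrt\eps/C$ for $0\le n<k$, and $r_{k+1}\le1-\sqrt\eps/C$.
\end{lem}

\begin{proof}
It suffices to show that $m(r_n)=\mu+\lambda_n\le1-\frac\eps2$ for these nodes. Since $\lambda_n\le C\eps$ for each of them, this is clear when $\mu\le1-\sqrt\eps$.

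Otherwise, $r_n=1+o(1)$ for $n\le k$ and $|S|=\frac12+o(1)$. By \eqref{e:a} and (Z1), we have $|\Omega|\le2\nu+o(1)$, and hence $|J_n|\le2\nu+o(1)$ in the core. Therefore $-1.01\le I_n\le-0.99$ for $0\le n<k$. Equation \eqref{e:amp} gives $\lambda_k\ge0.9\eps$ and $\lambda_n\le0.1\eps$ for $0\le n<k$, while $\lambda_{k+1}\le0.1\eps$ by \eqref{e:k1}. The claim follows since $\mu=m(r_k)-\lambda_k\le1-0.9\eps$.
\end{proof}

Let $f_n:=\lambda_n/\eps=(I_n-I_{n-1}-V_n)/p_n$. We apply the mean-value theorem to $p\mapsto m(\sqrt p)$ and use Lemma~\ref{l:fold}. For any two core nodes $n$ and $l$, this gives
\begin{equation}\label{e:chi}
p_n-p_l=-\chi_{nl}\,(f_n-f_l)\qquad\text{with}\qquad \eps/C\le\chi_{nl}\le C\sqrt\eps .
\end{equation}

\subsection{Analysis of the core}\label{s:3.4}

By \eqref{e:a}, the sequence $a_n$ starts small and changes slowly. For bounded $k$, it therefore stays small. The next lemma extends this to all $k$.

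\begin{lem}\label{l:core}
We have $\max_{0\le n<k}|a_n|=o(1)$. In particular, $\Omega S=o(1)$.
\end{lem}

\begin{proof}
If the claim fails, there is a sequence of systems with $\eps,\kappa\to0$ and of patterns with $\max|a_n|\ge\alpha>0$. Then $k\to\infty$, and we may assume that $\Omega$ converges. We distinguish two cases.

\emph{Case 1: the limit of $\Omega$ is not zero.} We show that the amplitude equations damp $a_n$. Let $n+1$ be the first index with $|a_{n+1}|\ge\frac34\alpha$. By \eqref{e:a}, we have $2\le n\le k-3$ and $|a_n|\ge\frac12\alpha$ far enough along the sequence. With $A:=(-1)^na_n$,
\[
J_n=\tfrac12\Omega p_0+A,\qquad J_{n\pm1}=\tfrac12\Omega p_0-A+o(1),
\]
and \eqref{e:I} gives
\[
I_{n\pm1}-I_n=\frac{-2\Omega p_0A+o(1)}{|I_n|+|I_{n\pm1}|}.
\]
Thus $f_{n+1}-f_n=(I_{n+1}-2I_n+I_{n-1})/p_0+o(1)$ has the sign of $-\Omega A$ and is bounded away from zero. By \eqref{e:chi}, the difference $p_{n+1}-p_n$ has the sign of $\Omega A$, and $\eps=\cO(|p_{n+1}-p_n|)$. It follows from \eqref{e:basic} that $W_{n+1}-W_n=\cO(\kappa|p_{n+1}-p_n|)$. Subtracting \eqref{e:ph} at $n$ from \eqref{e:ph} at $n+1$, we obtain
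\[
a_{n+1}-a_{n-1}=(-1)^{n+1}\bigl(\Omega+\cO(\kappa)\bigr)(p_{n+1}-p_n),
\]
which has the sign of $-a_n$. Since $a_{n\pm1}$ have the same sign as $a_n$, this gives $|a_{n+1}|<|a_{n-1}|$. This contradicts the choice of $n$.

\emph{Case 2: $\Omega\to0$.} Now there need not be any damping. However, \eqref{e:a} shows that $a_n$ is small at both ends of the core, and we prove that it is almost monotone in between. We do so by comparing the pattern with its own translate. Write $\Delta u_n:=u_{n+2}-u_n$ and $b_n:=\Delta a_n=(-1)^n\Delta J_n$. Define
\[
d_n:=|\Delta p_n|+|b_n|\quad\text{for }1\le n\le k-4,\qquad d_n:=1\quad\text{for all other }n\in\Z .
\]
By \eqref{e:I}, we have $|\Delta I_l|\le C(d_l+d_{l+1})$. For $1\le l\le k-5$, the same bound holds for $\Delta$ applied to the phase factor $(J_l+\rmi I_l)/(r_lr_{l+1})$.

Fix $1\le n\le k-4$. Let $\tilde z_j:=\rme^{\rmi\vartheta}z_{j+2}$, where $\vartheta$ is chosen so that $\tilde z_n$ and $z_n$ have the same argument. Multiplying the phase factors between $n$ and $j$ shows that $|\tilde z_j-z_j|\le C\sum d_l$, where $l$ runs from $n$ to $j$ inclusive. This bound is trivial if $j\notin[1,k-4]$. Since $R$ commutes with shifts and rotations, Hypothesis~\ref{h:2} yields
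\[
|\Delta V_n|+|\Delta W_n|\le C\kappa\sum_l\eps^{|n-l|}d_l .
\]
By \eqref{e:chi}, we have $|\Delta p_n|\le C\sqrt\eps\,(d_{n-1}+d_n+d_{n+1}+|\Delta V_n|)$. By \eqref{e:ph}, we have $|b_n-b_{n-1}|=|\Omega\Delta p_n-\Delta W_n|$. Altogether,
\begin{equation}\label{e:slow}
|\Delta p_n|+|b_n-b_{n-1}|\le\gamma\sum_l4^{-|n-l|}d_l\qquad(1\le n\le k-4),\qquad\gamma:=C(\sqrt\eps+\kappa).
\end{equation}

Suppose that $b$ changes sign at $j\in[2,k-4]$, by which we mean that $b_{j-1}b_j\le0$. Then $|b_j|\le|b_j-b_{j-1}|$. Put
\[
L:=\min\{j,\,k-3-j\},\qquad \|d\|:=\max_{1\le n\le k-4}2^{-|n-j|}d_n .
\]
Then $d_l\le2^{|l-j|}(\|d\|+2^{-L})$ for every $l\in\Z$. The right-hand side of \eqref{e:slow} is therefore at most $3\gamma\,2^{|n-j|}(\|d\|+2^{-L})$. Summing the differences of $b$ from $j$ to $n$ gives $\|d\|\le C\gamma(\|d\|+2^{-L})$, and hence
\[
|b_n|\le C\gamma\,2^{|n-j|-L}\qquad(1\le n\le k-4).
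\]
Consequently, the sum of $|b_n|$ over all $n$ between $j$ and the nearer end of $[1,k-4]$ is at most $C\gamma$.

We apply this to the last sign change in the left half of the interval and to the first sign change in the right half, if there are any. It follows that $b$ has a single sign, apart from an initial and a final segment on which $\sum|b_n|\le C\gamma$. Along the even indices, and likewise along the odd ones, $a_n$ is therefore within $C\gamma$ of a monotone sequence. Since $a_n=o(1)$ at both ends, we obtain $\max|a_n|=o(1)$, a contradiction.
\end{proof}

\subsection{Analysis near $\mu=\mu_*$ and near the Hopf bifurcation at $\mu=0$}\label{s:3.5}

\begin{proof}[Proof of Proposition~\ref{p:apriori}]
We have proved closeness to $\Gamma_k$ and all strict inequalities except those for $I_{k-1}$, $I_k$, $\Omega$, and the lower bound on $\mu$. By Lemma~\ref{l:core}, either $\Omega=o(1)$ or $S=o(1)$.

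Suppose that $\Omega=o(1)$. Then \eqref{e:k1}, \eqref{e:Jk}, and $r_{k+1}\le Cr_k$ give $J_k=o(r_kr_{k+1})$ and $J_{k-1}=o(r_k)$. Hence
\begin{equation}\label{e:flux}
I_{k-1}=-(1+o(1))\,r_{k-1}r_k<0,\qquad I_k=(1+o(1))\,r_kr_{k+1}>0 .
\end{equation}

Suppose that $S=o(1)$. By \eqref{e:S}, we have $\mu=\mu_*+o(1)$, and the type is $\lA$ or $\lC$.
\begin{compactitem}
\item For type $\lA$, we have $J_k=o(r_kr_{k+1})$, so that $I_k>0$. The relation $J_{k-1}=\Omega p_k+o(1)$ and the bound $|J_{k-1}|\le r_{k-1}r_k$ give $|\Omega|\le\sqrt2+o(1)$, with equality if $I_{k-1}=0$.
\item For type $\lC$, we have $|J_{k-1}|\le\frac45p_0<r_{k-1}r_k$, so that $I_{k-1}<0$. The relation $J_k=\Omega p_{k+1}+o(1)$ gives $|\Omega|\le\sqrt2+o(1)$, with equality if $I_k=0$.
\end{compactitem}

It remains to bound $\mu$ from below. If $\mu\le\mu_*/2$, then \eqref{e:flux} holds. Equation \eqref{e:amp} at $n=k$ gives $Mp_k^2\ge\lambda_kp_k\ge\eps r_k/4$, so that $r_k\ge\eps^{1/3}/C$. Using \eqref{e:k1}, we conclude that
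\[
\mu=m(r_{k+1})-\lambda_{k+1}\ge\frac1C\Bigl(r_{k+1}^2+\frac{\eps r_k}{r_{k+1}}\Bigr)\ge\frac{(\eps r_k)^{2/3}}{C}\ge\frac{\eps^{8/9}}{C}>\eps^{9/10}.\qedhere
\]
\end{proof}

\subsection{Continuation through all widths}\label{s:3.6}

Define the faces $\cF_0:=\cZ_1\cap\{I_0=0\}$ and $\cF_k:=\cZ_k\cap\{I_k=0\}$ for $k\ge1$, and put $\cZ_{\le K}:=\cZ_1\cup\dots\cup\cZ_K$.

\begin{lem}\label{l:glue}
For $1\le k\le N-3$, we have $\cZ_k\cap\cZ_{k+1}=\cF_k=\cZ_{k+1}\cap\{I_k=0\}$. The sets $\cZ_k$ and $\cZ_j$ are disjoint for $j\ge k+2$. If $N<\infty$, then $\cZ_{\le K}\setminus\cF_K$ is open in the set of all patterns with $I_0\le0$.
\end{lem}

\begin{proof}
Take a pattern with $I_k=0$ that lies in $\cZ_k$ or in $\cZ_{k+1}$. Up to $o(1)$, it has $\mu=\mu_*$, $r_k=r_+(\mu_*)$, $r_{k+1}=r_-(\mu_*)$, and $J_k=\frac12\Omega p_0$. Furthermore, $r_n=\cO(\eps)$ for $k+2\le n\le N$ by \eqref{e:basic}. The equation $E_{k+2}=0$ gives $z_{k+2}=\rmi\eps z_{k+1}/\mu+o(\eps)$, so that $I_{k+1}>0$. The pattern therefore satisfies the conditions that define both sets. Conversely, (Z3) forces $I_k=0$ on $\cZ_k\cap\cZ_{k+1}$.

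For $j\ge k+2$, we have $r_{k+1}<1$ on $\cZ_k$ and $r_{k+1}>1$ on $\cZ_j$. Openness follows from Proposition~\ref{p:apriori}, since a pattern near $\cF_k$ lies in $\cZ_k$ or in $\cZ_{k+1}$ according to the sign of $I_k$.
\end{proof}

\paragraph{Computing the degree.}
Let $N<\infty$. We regard $E=(E_0,\dots,E_N)\in\R^{2N+2}$ as a function of $(z_0,\dots,z_N,\Omega,\mu)\in\R^{2N+3}$, where $z_0$ is real, and we write $z_1=r_1\rme^{\rmi\phi}$. Fix a small $\beta>0$ that depends only on $m$. For $s=\pm1$, let $\mathcal U_s$ be the open box in which $|z_n|<\beta$ for $2\le n\le N$ and each of $(r_0,r_1,\phi,\Omega,\mu)$ differs by less than $\beta$ from the corresponding entry of
\[
\bigl(r_+(\mu_*),\ r_-(\mu_*),\ \arccos s,\ s\sqrt2,\ \mu_*\bigr).
\]

\begin{lem}\label{l:deg}
The zeros of $(E,I_0)$ in $\mathcal U_1\cup\mathcal U_{-1}$ are exactly the points of $\cF_0$. The Brouwer degrees of $(E,I_0)$ on $\mathcal U_1$ and on $\mathcal U_{-1}$ are both $1$ or both $-1$.
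\end{lem}

\begin{proof}
The face $\cF_0$ lies in the boxes by Proposition~\ref{p:apriori} and \eqref{e:Jk}. Conversely, a zero in a box has $|J_0-\frac12\Omega p_0|=\frac12|W_0|=o(1)$, and $I_1>0$ as in Lemma~\ref{l:glue}. The other conditions for $\cZ_1$ hold since $\beta$ is small.

For $n=0,1$, we replace $E_n$ by the pair $(\Re(E_n/z_n),\eps^{-1}\Im(E_n/z_n))$, which does not change the degree. After a fixed permutation of its components, the resulting map is $o(1)$-close in the maximum norm, uniformly in $N$, to
\[
\Psi=\Bigl(\lambda_0,\ \lambda_1,\ \ \frac{2r_1}{r_0}\cos\phi-\Omega,\ \ \frac{r_0}{r_1}\cos\phi+\Re\frac{z_2}{z_1}-\Omega,\ \ (\lambda_nz_n)_{2\le n\le N},\ \ r_0r_1\sin\phi\Bigr).
\]
At a zero of $\Psi$ in the closure of $\mathcal U_s$, we have $z_n=0$ for $n\ge2$, $\cos\phi=s$, and $2sq(\mu)=\Omega=s/q(\mu)$. The only zero is therefore the center of the box. On $\partial\mathcal U_s$, the norm of $\Psi$ has a positive lower bound that is independent of $N$, because $|\lambda_nz_n|\ge\frac12\mu|z_n|$ for $n\ge2$. The degree is thus that of $\Psi$.

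At the center, the Jacobian of $\Psi$ in the variables $(r_0,r_1,\Omega,\mu,z_2,\dots,z_N,\phi)$ is block triangular. Eliminating $r_0$ and $r_1$ from the first block, we find its determinant to be
\[
m'(r_0)\,m'(r_1)\,\det\begin{pmatrix}-1&2sq'\\-1&-sq'/q^2\end{pmatrix}\mu_*^{2(N-1)}\,s\,r_0r_1
=4\,q'(\mu_*)\,m'(r_0)\,m'(r_1)\,\mu_*^{2(N-1)}\,r_0r_1 .
\]
This is nonzero and does not depend on $s$.
\end{proof}

\paragraph{Constructing the branch.}
We use the following separation lemma \cite[Chapter~I]{Whyburn}. If $A$ and $B$ are disjoint closed subsets of a compact metric space, then either some continuum meets both, or the space is the disjoint union of two compact sets containing $A$ and $B$, respectively.

\begin{lem}\label{l:cont}
Let $K+2\le N<\infty$, and let $Y$ be open and closed in $\cZ_{\le K}$. Suppose that $Y\cap\cF_0$ equals $\cF_0$ or one of the two sets $\cF_0\cap\mathcal U_{\pm1}$. Then $Y$ contains a continuum that joins $\cF_0$ to $\cF_K$.
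\end{lem}

\begin{proof}
Otherwise, $Y$ has an open and closed subset $Y'$ that contains $Y\cap\cF_0$ and misses $\cF_K$. By Lemma~\ref{l:glue}, there is a bounded open neighborhood $U$ of $Y'$, with closure in the domain of $E$, such that $\overline U\cap\{E=0,\ I_0\le0\}=Y'$. For $t\ge0$, the map $(E,I_0+t)$ has no zeros on $\partial U$, and for large $t$ it has no zeros in $U$. Hence $(E,I_0)$ has degree zero on $U$. Its zero set in $U$ is $Y\cap\cF_0$, however, so Lemma~\ref{l:deg} and excision give degree $\pm1$ or $\pm2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
For $N<\infty$, we apply Lemma~\ref{l:cont} with $K=N-2$ and $Y=\cZ_{\le K}$.

For $N=\infty$, fix $K$ and take the continua of Lemma~\ref{l:cont} on rings of increasing size, with $z_n$ replaced by zero outside one period centered at $n=0$. By Lemma~\ref{l:tail}, they lie in a common compact subset of $\ell^\infty\times\R^2$. A subsequence therefore converges in the Hausdorff metric to a continuum. By Hypothesis~\ref{h:2}, the limit consists of patterns on $\Z$, and it joins $\cF_0$ to $\cF_K$ within $\cZ_{\le K}$.

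Let $A_K$ be the set of points of $\cF_0$ that are joined to $\cF_K$ by a continuum in $\cZ_{\le K}$. This set is nonempty, and it is compact since Hausdorff limits of continua are continua. The separation lemma and Lemma~\ref{l:glue} show that $A_{K+1}\subset A_K$. Hence some point lies in every $A_K$.

In both cases, a connected component $\cC$ of $\bigcup_k\cZ_k$ contains continua that join $\cF_0$ to every face $\cF_K$. Put $\cC_k:=\cC\cap\cZ_k$. The first two properties in the theorem follow from Proposition~\ref{p:apriori} and Lemmas~\ref{l:tail} and~\ref{l:glue}.

The set $\cC_k$ contains a continuum that joins $\cF_{k-1}$ to $\cF_k$, since a separation of these faces would disconnect the continua just constructed. Along it, the pattern changes from $\lA(\mu_*)$ to $\lC(\mu_*)$. In particular, $r_k$ takes the value $1$, and $r_{k+1}$, which is $\cO(\eps)$ on $\cF_{k-1}$, takes the value $\eps^{1/3}$. By \eqref{e:basic}, we have $\mu\ge1-C\eps$ at the first of these points and $\mu\le C\eps^{2/3}$ at the second. This proves the third property.
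\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Isolas and the mechanical chain: proofs of Theorems~\ref{t:2} and~\ref{t:3}}\label{s:4}

In \S\ref{s:4.1} and \S\ref{s:4.2}, we have $k\le K$, and the $o(1)$ terms may also depend on $K$ and $\eta$. Let $Q:=\sum(-1)^np_n$, where sums run over one period if $N<\infty$ and over $\Z$ otherwise. The alternating sum of \eqref{e:ph} gives the exact identity
\begin{equation}\label{e:id}
\Omega\,Q=\sum_n(-1)^nW_n .
\end{equation}
On $\cZ_k$, closeness to $\Gamma_k$ and Lemma~\ref{l:tail} give
\begin{equation}\label{e:Q}
(-1)^kQ=-2S+o(1).
\end{equation}
By \eqref{e:S}, the leading term is positive in the interior of $\Gamma_k^+$ and negative in the interior of $\Gamma_k^-$.

\subsection{Proof of Theorem~\ref{t:2}(i)}\label{s:4.1}

Let $R=0$. If $\Omega\neq0$, then $Q=0$ by \eqref{e:id}, and hence $\mu=\mu_*+o(1)$.

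If $\Omega=0$, we solve \eqref{e:E} recursively from $z_0>0$ and find $z_n=(-\rmi)^nu_n$ with real $u_n$ for $0\le n\le N$. The equations become
\begin{equation}\label{e:real}
\lambda_nu_n+\eps\,(u_{n+1}-u_{n-1})=0,\qquad u_{-1}:=-u_1,\qquad u_{N+1}:=-u_{N-1}\ \ (\text{if }N<\infty).
\end{equation}
The compact set $Y_k:=\cZ_k\cap\{\Omega=0\}$ does not meet the faces. By Proposition~\ref{p:apriori}, Lemma~\ref{l:tail}, and the far-field bound $p_n=o(\mu)$, it is open in the set of bounded solutions of \eqref{e:real}.

\paragraph{Smoothness.}
The linearization of \eqref{e:real} in $(u,\mu)$ is
\[
(\xi,\zeta)\longmapsto\bigl(g_n\xi_n+\eps(\xi_{n+1}-\xi_{n-1})-\zeta u_n\bigr)_n,\qquad g_n:=\lambda_n+r_nm'(r_n).
\]
We show that it is onto. Put $\mu_0:=\mu_*/2$, and let $j:=k$ if $\mu\ge\mu_0$ and $j:=k+1$ if $\mu<\mu_0$. In the far field, $|g_n|\ge\frac34\mu$.
\begin{compactitem}
\item If $\mu\ge\mu_0$, then Lemma~\ref{l:fold} gives $|g_n|\ge\sqrt\eps/C$ for all $n\neq j$.
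\item If $\mu<\mu_0$, then $|g_n|\ge1/C$ in the core and $|g_k|\ge p_k/C$ by \eqref{e:k}. Hence $|g_n|\ge\mu/C$ and $r_n/|g_n|\le C/\sqrt\mu$ for all $n\neq j$.
\end{compactitem}
In both cases, $\eps/|g_n|=o(1)$ and $\eps r_n/|g_n|=o(\sqrt\mu)$ for $n\neq j$.

If $|g_j|\ge4\eps$, then the derivative in $u$ is invertible by diagonal dominance. Otherwise, $\mu\le2Mp_j+4\eps$, so that $r_j\ge\sqrt\mu/C$. We then set $\xi_j=0$ and solve the rows $n\neq j$ for the remaining components of $\xi$ by diagonal dominance. The resulting coefficient of $\zeta$ in row $j$ is $-u_j+o(\sqrt\mu)\neq0$. The linearization is therefore onto with one-dimensional kernel, and $Y_k$ is a compact smooth one-dimensional manifold.

\paragraph{Closing the curve.}
Since $I_n=-u_nu_{n+1}$, we have $u_0,\dots,u_k>0>u_{k+1}$ on $Y_k$. At $\mu=\mu_0$, the implicit function theorem gives exactly one solution of \eqref{e:real} near each of the four legs with these signs. For $\lA$ and $\lB$, this uses $u_{k+1}=-\eps u_k/\mu+o(\eps)$. These four solutions lie in $Y_k$, which crosses $\mu=\mu_0$ transversely at each of them.

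For $\mu\ge\mu_0$, the value of $r_{k+1}$ separates the types $\lA,\lB$ from $\lC,\lD$. For $\mu\le\mu_0$, the value of $r_k$ separates $\lA,\lD$ from $\lB,\lC$. The four points therefore lie on one closed curve, in the order $\lA,\lB,\lC,\lD$. Finally, $\cC_k$ contains a pattern with $\mu=\mu_0$. This pattern has $\Omega=0$ and is thus one of the four points. Hence $\cC_k$ contains the whole curve. \qed

\subsection{Proof of Theorem~\ref{t:2}(ii)}\label{s:4.2}

Consider a pattern that is $o(1)$-close to $\lA(\mu_*)$ or $\lC(\mu_*)$, and let $j\in\{k,k+1\}$ be the index of the node near $r_-$. We evaluate the right-hand side of \eqref{e:id} using \eqref{e:basic} and Lemma~\ref{l:tail}. With $r_\pm=r_\pm(\mu)$ and $r_+^2=2r_-^2+o(1)$, we obtain
\begin{equation}\label{e:gap}
(-1)^{j-1}\Omega\,Q=r_+^2w(r_+)-2r_-^2w(r_-)+o(\kappa)=r_+^2\bigl(w(r_+)-w(r_-)\bigr)+o(\kappa).
\end{equation}
By \eqref{e:mis}, this is not zero. Since \eqref{e:Q} and \eqref{e:S} show that $Q$ can vanish only at such patterns, we conclude that $Q\neq0$ on $\cZ_{\le K}$.

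Formulas \eqref{e:Q} and \eqref{e:gap} use only closeness of the amplitudes and decay of the far field. They therefore hold also for patterns with $|\mu-\mu_*|\le\eta$ that are $\eps_*$-close to leg $\lA$. On such patterns, $Q$ is continuous and never zero, and it has opposite signs at $\mu=\mu_*\pm\eta$. By the separation lemma, a continuum that joins these two parameter values has a subcontinuum that does so within $|\mu-\mu_*|\le\eta$. No such continuum can therefore exist.

The sets $Y^\pm:=\cZ_{\le K}\cap\{\pm Q>0\}$ are open and closed in $\cZ_{\le K}$. By continuity, $w(r_+)-w(r_-)$ has a fixed sign on the parameter range in \eqref{e:mis}. Hence $\Omega Q$ has a fixed sign on $\cF_0$. For $N<\infty$, one of the sets $Y^\pm$ thus meets $\cF_0$ in $\cF_0\cap\mathcal U_1$, and the other meets it in $\cF_0\cap\mathcal U_{-1}$. Lemma~\ref{l:cont} provides a continuum from $\cF_0$ to $\cF_K$ in each of them. For $N=\infty$, we take Hausdorff limits as before; these stay in $Y^\pm$ because $Q\neq0$ on $\cZ_{\le K}$.

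The three properties follow as in the proof of Theorem~\ref{t:1}. Since $Q$ has a constant sign on each continuum, \eqref{e:Q} shows that each of them alternates between the arcs $\Gamma_k^+$ and $\Gamma_k^-$. \qed

\subsection{Proof of Theorem~\ref{t:3}}

Constants may now depend on $F$. Put $G(v):=2\mu v-F(v)$ and $\rho^2:=1+2\delta\eps(2-\Omega)$. A function $x_n(t)=X_n(\rho t)$ with $2\pi$-periodic $X_n$ solves \eqref{e:mech} if and only if
\begin{equation}\label{e:X}
\mathcal LX_n+\delta G(\rho X_n')=2\delta\eps\,(X_{n+1}+X_{n-1}),\qquad \mathcal L:=\rho^2\partial_\tau^2+1+4\delta\eps .
\end{equation}
Let $Pf:=\frac1\pi\int_0^{2\pi}f(\tau)\rme^{\rmi\tau}\,\rmd\tau$, and let $\Pi f:=f-\Re(\rme^{-\rmi\tau}Pf)$ be the projection that removes the first harmonic. We write $X_n=y_n+h_n$ with $y_n:=\Re(z_n\rme^{-\rmi\tau})$ and $Ph_n=0$.

\paragraph{Eliminating the other harmonics.}
For $\rho$ near $1$, the operator $\mathcal L$ has a uniformly bounded inverse from $\Pi L^2$ to $\Pi H^2$ that depends continuously on $\rho$. The $\Pi$-component of \eqref{e:X} reads
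\[
h_n=\mathcal L^{-1}\bigl[\,2\delta\eps\,(h_{n+1}+h_{n-1})-\delta\,\Pi G(\rho y_n'+\rho h_n')\,\bigr].
\]
Since $H^2\subset C^1$, the right-hand side is a uniform contraction on the unit ball of $\ell^\infty(\Z,\Pi H^2)$ for $z\in\mathcal B$ and small $\delta$. Its fixed point satisfies $\|h_n\|_{H^2}\le C\delta$, is continuous in $(z,\Omega,\mu)$, and vanishes at $z=0$. By uniqueness, it commutes with shifts and reflections in $n$ and with translations in $\tau$, which act on $z$ as rotations.

For two sequences $z$ and $\tilde z$, the differences $v_n:=\|h_n-\tilde h_n\|_{H^2}$ satisfy $v_n\le C\delta\eps(v_{n+1}+v_{n-1})+C\delta|z_n-\tilde z_n|$. A Neumann series gives
\begin{equation}\label{e:h}
v_n\le C\delta\sum_j(C\delta\eps)^{|n-j|}|z_j-\tilde z_j|\le C\delta\sum_j\eps^{|n-j|}|z_j-\tilde z_j| .
\end{equation}
Taking $\tilde z=0$ gives the bound in \eqref{e:sol}.

\paragraph{The equation for the first harmonic.}
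We have $P\mathcal LX_n=2\delta\eps\Omega z_n$ and $PG(y_n')=2\rmi(m(|z_n|)-\mu)z_n$. Applying $-\frac{\rmi}{2\delta}P$ to \eqref{e:X} therefore gives exactly \eqref{e:E}, with
\[
\eps R_n=-\frac\rmi2\,P\bigl[G(\rho X_n')-G(y_n')\bigr]=-\frac\rmi2\,P\Bigl[\xi_n\int_0^1G'(y_n'+s\xi_n)\,\rmd s\Bigr],\qquad
\xi_n:=(\rho-1)y_n'+\rho h_n' .
\]
Here $\|\xi_n\|_\infty\le C\delta$ and $|\rho-1|\le C\delta\eps$. Thus $\eps|R_n(z)-R_n(\tilde z)|\le C\delta|z_n-\tilde z_n|+Cv_n$. By \eqref{e:h}, Hypothesis~\ref{h:2} holds with $\kappa=C_0\delta/\eps$. This proves the correspondence between \eqref{e:E} and \eqref{e:mech}, and with it part~(i).

\paragraph{The frequency shift.}
Let $z=re_0$ with $r$ bounded away from zero, and put $g(\tau):=G(-r\sin\tau)$. Then $h_0=\delta\hat h+\cO(\delta^2)$, where $(\partial_\tau^2+1)\hat h=-\Pi g$ and $P\hat h=0$. For $j\ge2$, the $j$th harmonic of $\hat h$ is that of $g$ divided by $j^2-1$, and the $j$th harmonic of $g$ has amplitude $|F_j(r)|$. Since $g'=-r\cos\tau\,G'(-r\sin\tau)$ and $\delta\le\eps$, we obtain
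\[
\eps r\,w(r)=-\frac{\delta}{2\pi}\int_0^{2\pi}G'(-r\sin\tau)\,\hat h'\cos\tau\,\rmd\tau+\cO(\delta\eps)
=\frac{\delta}{2\pi r}\int_0^{2\pi}g'\hat h'\,\rmd\tau+\cO(\delta\eps)
=\frac{\delta r}{2}\,\Sigma(r)+\cO(\delta\eps).
\]
Hence $w(r)=\frac{\kappa}{2C_0}(\Sigma(r)+\cO(\eps))$, uniformly in $(\Omega,\mu)$. As $\Sigma$ is continuous, part~(ii) follows. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Conclusions and outlook}\label{s:5}

\paragraph{Conclusions.}
Localized vibrations of a spring-coupled chain of bistable oscillators lie on a snaking branch when the damping and the springs are weak and $\delta/\eps$ is small. This holds for the original second-order equations and, on the infinite chain, for all widths at the same values of $\eps$ and $\delta$.

The isolas seen in harmonic balance owe their existence to a symmetry of that approximation. Even there they are linked, near the parameter value at which the stable and unstable amplitudes have ratio $\sqrt2$. A continuation code that does not switch branches would pass these junctions and report closed loops. Higher harmonics break the symmetry and open the junctions. Thus, while a large frequency mismatch prevents the patterns that make up a snake \cite[Lemma~2.3]{BBS}, a small mismatch turns the isolas into snakes.

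\paragraph{Open problems.}
Our branches are connected sets obtained from a degree argument. We proved smoothness only for the isolas in Theorem~\ref{t:2}(i), and we did not prove uniqueness. For polynomial $F$ on a ring, the sets $\cZ_k$ are compact and semianalytic, so the branch is path connected by the triangulation theorem \cite{Loj}. It would be interesting to know whether the two snakes are smooth curves, and whether they stay apart for $k\gg1/\eps$.

The constant $\eps_*$ is not explicit. The computation for the full mechanical chain in \cite{BBS} corresponds to $\delta/\eps\approx8$, and we make no claim about that case. Finding the value of $\delta/\eps$ at which the snakes break up is a natural next step.

Finally, we have not considered off-site patterns or stability. The stability results in \cite{RHB} concern stationary patterns, and an extension to the present setting would have to account for the slow phase dynamics in the core.

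%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
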